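# A short proof of the consistency of kernel-based regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christmann and Steinwart (2007) proved that kernel-based regression with a universal kernel and a convex loss of order $p$ is risk consistent whenever the response has a finite $p$th moment. We give a short, self-contained proof. It compares the estimator with the one obtained by adding the test point to the sample, and then truncates the response at that point only. No infinite-sample minimizer, representation theorem or deviation inequality for Hilbert space valued variables is needed. The proof also weakens the condition on the regularization sequence from $n\lambda_n^{\max\{2p,p^2\}}\to\infty$ to $n\lambda_n^{\max\{1,p/2\}}\to\infty$. The same convexity lemma yields the second principal result of their paper, the formula for the influence function, without the implicit function theorem or the Fredholm alternative.

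*Keywords:* consistency; convex risk minimization; exchangeability; influence function; leave-one-out stability; support vector regression

## 1. Introduction

In nonparametric regression we observe independent pairs $(X_1,Y_1),\dots,(X_n,Y_n)$ from an unknown distribution $\mathrm P$ on $\mathcal X\times\mathcal Y$, where $\mathcal X\subset\mathbb R^d$ and $\mathcal Y\subset\mathbb R$ are non-empty and closed. The task is to predict the response of a further independent pair $(X,Y)\sim\mathrm P$. Given a measurable loss $L:\mathcal Y\times\mathbb R\to[0,\infty)$, a predictor $f$ is judged by its risk
$$\mathcal R_{L,\mathrm P}(f):=\mathbb E_{\mathrm P}L(Y,f(X)).$$
The infimum of the risk over all measurable $f$ is denoted by $\mathcal R^*_{L,\mathrm P}$. Kernel-based regression (KBR) uses a loss that is convex in its second argument, a reproducing kernel Hilbert space (RKHS) $H$ and a parameter $\lambda>0$. It returns the minimizer $\hat f_{n,\lambda}\in H$ of
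$$\frac1n\sum_{i=1}^nL(Y_i,f(X_i))+\lambda\|f\|_H^2.\tag{1}$$

The main theorem of Christmann and Steinwart ([2], Theorem 12) states that $\mathcal R_{L,\mathrm P}(\hat f_{n,\lambda_n})\to\mathcal R^*_{L,\mathrm P}$ in probability for losses of order $p$, with no assumption on $\mathrm P$ other than $\mathbb E|Y|^p<\infty$; see also Steinwart and Christmann ([9], Chapter 9). Their proof compares $\hat f_{n,\lambda}$ with the minimizer $f_{\mathrm P,\lambda}$ of
$$\mathcal R^{\rm reg}_{L,\mathrm P,\lambda}(f):=\mathcal R_{L,\mathrm P}(f)+\lambda\|f\|_H^2.\tag{2}$$
It rests on a subdifferential representation of $f_{\mathrm P,\lambda}$ and on a moment inequality derived from symmetrization, Rademacher type and Kahane's inequality. Steinwart *et al.* [11] treated dependent observations for $p\le2$. Köhler [3] relaxed the condition on $(\lambda_n)$ by way of $L_p$ consistency, assuming that the risk minimizer is almost surely unique.

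Our first goal is a short proof of the full theorem. We start from leave-one-out stability, which was developed for kernel methods by Bousquet and Elisseeff [1] and Zhang [13]; see also Shalev-Shwartz *et al.* [7]. Zhang's bounds on the expected risk are the closest precursor of our argument. The device of adding one observation is used in the same form by Mourtada and Gaïffas [5]. Bounding the squared slope of a loss by the loss itself is also known: see Srebro *et al.* [8] and Shalev-Shwartz and Ben-David ([6], Chapter 13) for smooth losses, and Lei and Ying [4] for losses with a Hölder continuous derivative.

These smoothness conditions exclude every loss of order $p>2$. For such losses the error term of the stability bound can even have infinite expectation. Our contribution is a simple way around this obstacle: we keep the error term inside a positive part, and use the bound only when the test response is at most of order $\lambda^{-1/2}$. One argument then covers all $p\ge1$ and all convex losses of that order, smooth or not.

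Our second goal is a short proof of the formula for the influence function of $f_{\mathrm P,\lambda}$ ([2], Theorem 15). Section 2 contains three elementary lemmas, and Sections 3 and 4 state the two theorems. All proofs are given in the Appendix.

## 2. Preliminaries on losses, risks and regularized minimizers

Throughout, $H$ is the RKHS of a bounded continuous kernel $k$ on $\mathcal X$. We write $\Phi(x):=k(\cdot,x)$ and $\kappa:=\sup_x\sqrt{k(x,x)}$. Then $H$ is separable, $f(x)=\langle f,\Phi(x)\rangle$ and $\|f\|_\infty\le\kappa\|f\|_H$. A continuous kernel on a compact set $\mathcal X$ is *universal* if $H$ is dense in $(C(\mathcal X),\|\cdot\|_\infty)$. Such a kernel satisfies $0<\kappa<\infty$.

**Definition 1.** *A loss $L$ is invariant if $L(y,t)=l(y-t)$ for a function $l:\mathbb R\to[0,\infty)$ with $l(0)=0$. It is of order $p$ if, in addition, there are $c_1,c_2>0$ such that $c_1(|r|^p-1)\le l(r)\le c_2(|r|^p+1)$ for all $r\in\mathbb R$.*

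In [2] this is called lower and upper order $p$. It implies that, for some $c\ge1$,
$$c^{-1}(1+|r|)^p\le1+l(r)\le c(1+|r|)^p,\qquad r\in\mathbb R.\tag{3}$$
If $l$ is convex, we denote its right derivative by $\psi$, so that
$$l(r')\ge l(r)+\psi(r)(r'-r),\qquad r,r'\in\mathbb R.\tag{4}$$
The first lemma compares the slope of the loss with its value.

**Lemma 2.** *Let $L$ be a convex invariant loss of order $p\ge1$. Then there is a constant $C$ such that $\psi(r)^2\le C(1+|r|)^{p-2}(1+l(r))$ for all $r\in\mathbb R$.*

The second lemma is the familiar quadratic growth of a strongly convex function. In particular, it shows that $\hat f_{n,\lambda}$ is well defined.

**Lemma 3.** *Let $F:H\to[0,\infty)$ be convex and continuous, and let $\mu>0$. Then $J:=F+\mu\|\cdot\|_H^2$ has a unique minimizer $f$, and*
$$\tfrac\mu2\|g-f\|_H^2\le J(g)-J(f),\qquad g\in H.$$

The third lemma is also known; see Steinwart *et al.* [10] for more general results.

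**Lemma 4.** *Let $\mathcal X$ be compact, let $k$ be universal, let $L$ be a convex invariant loss of order $p\ge1$ and let $\mathbb E_{\mathrm P}|Y|^p<\infty$. Then $\inf_{g\in H}\mathcal R_{L,\mathrm P}(g)=\mathcal R^*_{L,\mathrm P}<\infty$.*

## 3. Consistency of kernel-based regression

We begin with a leave-one-out bound in the spirit of Zhang [13], written in a form that needs no integrability of $\psi^2$. Here $t_+:=\max\{t,0\}$.

**Proposition 5.** *Let $L$ be a convex invariant loss, let $(X,Y)\sim\mathrm P$ be independent of the sample and let $r:=Y-\hat f_{n,\lambda}(X)$. Then, for all $g\in H$,*
$$\mathbb E\Big(l(r)-\frac{2\kappa^2}{n\lambda}\,\psi(r)^2\Big)_+\le\mathcal R_{L,\mathrm P}(g)+\lambda\|g\|_H^2.\tag{5}$$

By Lemma 2, the subtracted term is a small multiple of $1+l(r)$ unless the residual is very large. Very large residuals are controlled by the moment condition. This leads to the main result.

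**Theorem 6.** *Let $\mathcal X\subset\mathbb R^d$ be compact, let $H$ be the RKHS of a universal kernel on $\mathcal X$ and let $L$ be a convex invariant loss of order $p\ge1$. Put $q:=\max\{1,p/2\}$, and let $(\lambda_n)\subset(0,\infty)$ satisfy $\lambda_n\to0$ and $n\lambda_n^q\to\infty$. Then, for every $\mathrm P$ with $\mathbb E_{\mathrm P}|Y|^p<\infty$,*
$$\mathcal R_{L,\mathrm P}(\hat f_{n,\lambda_n})\to\mathcal R^*_{L,\mathrm P}\qquad\text{in probability.}$$

Theorem 12 of [2] is this statement with $p^*:=\max\{2p,p^2\}$ in place of $q$. It follows from Theorem 6, because $q\le p^*$ and hence $n\lambda_n^q\ge n\lambda_n^{p^*}$ as soon as $\lambda_n\le1$.

## 4. Robustness of kernel-based regression

We now fix $\lambda>0$ and consider the map $T(\mathrm P):=f_{\mathrm P,\lambda}$. In this section $\mathcal X$ need not be compact and $L$ need not be invariant. With $\Delta_z$ denoting the point mass at $z$, the *influence function* of $T$ is the limit in $H$
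$$\mathrm{IF}(z;T,\mathrm P):=\lim_{\varepsilon\downarrow0}\frac{T((1-\varepsilon)\mathrm P+\varepsilon\Delta_z)-T(\mathrm P)}{\varepsilon}.$$

**Definition 7.** *Let $a:\mathcal Y\to[0,\infty)$ be measurable and let $p\ge0$. A convex loss $L$ is of strong type $(a,p)$ if its first two derivatives $L'$ and $L''$ in the second argument exist, and $L(y,t)$, $|L'(y,t)|$ and $L''(y,t)$ are bounded by a constant multiple of $a(y)+|t|^p+1$.*

The absolute value around $L'$ imposes no restriction, since convexity and $L\ge0$ give $|L'(y,t)|\le\max_\pm L(y,t\pm1)$. The following result is Theorem 15 of [2].

**Theorem 8.** *Let $L$ be a convex loss of strong type $(a,p)$ and let $\mathbb E_{\mathrm P}a(Y)<\infty$. Then $f:=f_{\mathrm P,\lambda}$ exists and is unique, the operator*
$$Sh:=2\lambda h+\mathbb E_{\mathrm P}\big[L''(Y,f(X))h(X)\Phi(X)\big],\qquad h\in H,$$
*is invertible, and for every $z=(x,y)\in\mathcal X\times\mathcal Y$ the influence function exists and equals*
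$$\mathrm{IF}(z;T,\mathrm P)=S^{-1}\mathbb E_{\mathrm P}\big[L'(Y,f(X))\Phi(X)\big]-L'(y,f(x))\,S^{-1}\Phi(x).\tag{6}$$

The proof uses the standard fact that the gradient of a strongly convex function controls the distance to its minimizer. Theorem 10 of [2] contains such a bound at the point $f_{\mathrm P,\lambda}$. We apply it instead at the first-order approximation predicted by (6). Similar comparisons are used in the analysis of approximate cross-validation; see Wilson *et al.* [12].

## 5. Examples

Each of the consistency results above requires $\lambda_n\to0$ and $n\lambda_n^s\to\infty$ for some exponent $s$. The table lists these exponents for some losses. Köhler's exponent is $\max\{p+1,p(p+1)/2\}$.

| Loss | $p$ | $s$ in [2] | $s$ in [3] | $s$ in Theorem 6 |
|---|---|---|---|---|
| $\epsilon$-insensitive, Huber, logistic, pinball | 1 | 2 | 2 | 1 |
| $l(r)=r^2$ or $l(r)=r^2+\lvert r\rvert$ | 2 | 4 | 3 | 1 |
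| $l(r)=r^4$ | 4 | 16 | 10 | 2 |

For Lipschitz losses and for least squares, the condition $n\lambda_n\to\infty$ is familiar from the stability literature [6, 13].

The last row shows why the form of (5) matters. Let $l(r)=r^4$, $\mathbb EY^4<\infty$ and $\mathbb EY^6=\infty$. Since $\hat f_{n,\lambda}$ is bounded for each sample, we have $\mathbb E\psi(r)^2=16\,\mathbb Er^6=\infty$. A bound with $\mathbb E\psi(r)^2$ on its right-hand side is therefore empty, whereas both sides of (5) are finite.

## 6. Discussion

The consistency proof in [2] controls the estimation error in five steps:

1. the existence and subdifferential representation of $f_{\mathrm P,\lambda}$, both quoted from earlier work;
2. a bound on the change of $f_{\mathrm P,\lambda}$ with $\mathrm P$;
3. a moment bound for the representing function;
4. a local Lipschitz bound for the risk;
5. a deviation inequality for heavy-tailed Hilbert space valued means.

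Their purpose is to show that $\hat f_{n,\lambda}$ is close to $f_{\mathrm P,\lambda}$ in $H$, which is more than risk consistency requires. Here they are replaced by the chain of inequalities (8), symmetry of the sample and one truncation. The only limit theorem for the sample is the weak law of large numbers for the real variables $l(Y_i)$.

The proof of the influence function formula in [2] verifies continuous Fréchet differentiability and the compactness of an integral operator. It then applies the Fredholm alternative and the implicit function theorem. Our proof differentiates along one fixed line and does not use continuity of $L''$.

We do not claim that the exponent $q$ is optimal, and we have not revisited the bias bounds in Theorems 16 and 17 of [2].

## Appendix: Proofs of the results

We abbreviate $\mathcal R:=\mathcal R_{L,\mathrm P}$, $\mathcal R^*:=\mathcal R^*_{L,\mathrm P}$ and $\|\cdot\|:=\|\cdot\|_H$.

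**Proof of Lemma 2.** Put $s:=1+|r|$. By (4), $l\ge0$ and (3), we have $s|\psi(r)|\le\max_\pm l(r\pm s)\le c(2s)^p$. Hence $\psi(r)^2\le4^pc^2s^{p-2}s^p\le4^pc^3s^{p-2}(1+l(r))$. $\square$

**Proof of Lemma 3.** Convexity of $F$ and the parallelogram law give, for all $g,h\in H$,
$$\tfrac\mu2\|g-h\|^2\le J(g)+J(h)-2J\big(\tfrac{g+h}2\big)\le J(g)+J(h)-2\inf J.\tag{7}$$
Thus a minimizing sequence is a Cauchy sequence, and its limit $f$ is a minimizer by continuity. Taking $h=f$ in (7) gives the asserted inequality and uniqueness. $\square$

The empirical minimizers below are measurable functions of the data. Indeed, fix a dense sequence in $H$. Its first member $g$ with $J(g)<\inf J+1/m$ depends measurably on the data, and by Lemma 3 it converges to the minimizer as $m\to\infty$.

**Proof of Lemma 4.** By (3), $\mathcal R^*\le\mathcal R(0)<\infty$. Let $f$ be measurable with $\mathcal R(f)<\infty$. Then $Y-f(X)\in L_p(\mathrm P)$ by (3), so $f\in L_p(\mathrm P_X)$, where $\mathrm P_X$ is the distribution of $X$. Since $H$ is dense in $C(\mathcal X)$ and $C(\mathcal X)$ is dense in $L_p(\mathrm P_X)$, there are $g_j\in H$ with $\|g_j-f\|_{L_p(\mathrm P_X)}\le2^{-j}$. Then $w:=\sum_j|g_j-f|\in L_p(\mathrm P_X)$ and $g_j\to f$ almost surely. Moreover,
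$$l(Y-g_j(X))\le c\big(1+|Y-f(X)|+w(X)\big)^p.$$
As $l$ is continuous, dominated convergence gives $\mathcal R(g_j)\to\mathcal R(f)$. $\square$

**Proof of Proposition 5.** Put $(X_0,Y_0):=(X,Y)$ and $\ell_i(f):=l(Y_i-f(X_i))$ for $0\le i\le n$. The estimator $\hat f:=\hat f_{n,\lambda}$ minimizes $J:=\sum_{i=1}^n\ell_i+n\lambda\|\cdot\|^2$. Let $\tilde f$ be the minimizer of $J+\ell_0$, and let $\delta:=\|\tilde f-\hat f\|$. Using in turn Lemma 3, the minimality of $\tilde f$ and (4), we obtain
$$\frac{n\lambda}2\,\delta^2\le J(\tilde f)-J(\hat f)\le\ell_0(\hat f)-\ell_0(\tilde f)\le\kappa|\psi(r)|\,\delta.\tag{8}$$
The outer terms give $\delta\le2\kappa|\psi(r)|/(n\lambda)$. We insert this in the last inequality of (8). Since $\ell_0(\hat f)=l(r)$ and $\ell_0(\tilde f)\ge0$, it follows that
$$\Big(l(r)-\frac{2\kappa^2}{n\lambda}\psi(r)^2\Big)_+\le\ell_0(\tilde f).$$
By uniqueness, $\tilde f$ is a symmetric function of the $n+1$ i.i.d. observations. Hence $\ell_0(\tilde f),\dots,\ell_n(\tilde f)$ have the same distribution, and
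$$(n+1)\,\mathbb E\ell_0(\tilde f)\le\mathbb E(J+\ell_0)(\tilde f)\le\mathbb E(J+\ell_0)(g)=(n+1)\mathcal R(g)+n\lambda\|g\|^2.$$
Dividing by $n+1$ gives (5). $\square$

**Proof of Theorem 6.** Write $\hat f_n:=\hat f_{n,\lambda_n}$ and $r:=Y-\hat f_n(X)$, where $(X,Y)\sim\mathrm P$ is independent of the sample. Put $B:=\mathcal R(0)+1$ and
$$A_n:=\Big\{\frac1n\sum_{i=1}^nl(Y_i)\le B\Big\},\qquad b_n:=\kappa\sqrt{B/\lambda_n}.$$
Then $b_n\to\infty$, and $\Pr(A_n)\to1$ by the law of large numbers. Comparing the values of (1) at $\hat f_n$ and at $0$ shows that on $A_n$ we have $\lambda_n\|\hat f_n\|^2\le B$, and hence $|r|\le|Y|+b_n$.

On $A_n\cap\{|Y|\le b_n\}$ we have $|r|\le2b_n$. Since $2q-2=\max\{0,p-2\}$, Lemma 2 gives
$$\frac{2\kappa^2}{n\lambda_n}\psi(r)^2\le\eta_n(1+l(r)),\qquad\text{where }\ \eta_n:=\frac{2C\kappa^2(1+2b_n)^{2q-2}}{n\lambda_n}=O\Big(\frac1{n\lambda_n^q}\Big)\to0.$$
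On $A_n\cap\{|Y|>b_n\}$ we have $|r|\le2|Y|$, so $l(r)\le c(1+2|Y|)^p$ by (3). Together, the two cases yield
$$(1-\eta_n)\mathbf 1_{A_n}l(r)\le\Big(l(r)-\frac{2\kappa^2}{n\lambda_n}\psi(r)^2\Big)_++\eta_n+c(1+2|Y|)^p\mathbf 1_{\{|Y|>b_n\}}.$$
Let $n$ be so large that $\eta_n<1$, and take expectations. By independence and (5), for every $g\in H$,
$$(1-\eta_n)\,\mathbb E\big[\mathbf 1_{A_n}\mathcal R(\hat f_n)\big]\le\mathcal R(g)+\lambda_n\|g\|^2+\eta_n+c\,\mathbb E\big[(1+2|Y|)^p\mathbf 1_{\{|Y|>b_n\}}\big].$$
The last three terms tend to $0$, the final one because $\mathbb E|Y|^p<\infty$. Letting $n\to\infty$ and then taking the infimum over $g$, we find by Lemma 4 that $\limsup_n\mathbb E[\mathbf 1_{A_n}\mathcal R(\hat f_n)]\le\mathcal R^*$. Since $\mathcal R(\hat f_n)\ge\mathcal R^*$, Markov's inequality gives, for every $\varepsilon>0$,
$$\Pr\big(\mathcal R(\hat f_n)-\mathcal R^*>\varepsilon\big)\le\Pr(A_n^c)+\frac{\mathbb E[\mathbf 1_{A_n}\mathcal R(\hat f_n)]-\Pr(A_n)\mathcal R^*}{\varepsilon}\to0.\qquad\square$$

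**Proof of Theorem 8.** Let $\mathrm Q$ be $\mathrm P$, $\Delta_z$ or a mixture of the two. As $g$ ranges over a ball of $H$, the values of $L$, $|L'|$ and $L''$ at $(Y,g(X))$ are bounded by a fixed multiple of the $\mathrm Q$-integrable function $1+a(Y)$. Hence $\mathcal R_{L,\mathrm Q}$ is finite and continuous on $H$. By the mean value theorem and dominated convergence, we may also differentiate along lines under the expectation. Thus the derivative of $\mathcal R^{\rm reg}_{L,\mathrm Q,\lambda}$ at $g$ in direction $h$ is $\langle G_{\mathrm Q}(g),h\rangle$, where
$$G_{\mathrm Q}(g):=2\lambda g+\mathbb E_{\mathrm Q}\big[L'(Y,g(X))\Phi(X)\big].$$
By Lemma 3, a unique minimizer $f_{\mathrm Q,\lambda}$ exists, and so $G_{\mathrm Q}(f_{\mathrm Q,\lambda})=0$. The same lemma and convexity give
$$\tfrac\lambda2\|g-f_{\mathrm Q,\lambda}\|^2\le\mathcal R^{\rm reg}_{L,\mathrm Q,\lambda}(g)-\mathcal R^{\rm reg}_{L,\mathrm Q,\lambda}(f_{\mathrm Q,\lambda})\le\langle G_{\mathrm Q}(g),g-f_{\mathrm Q,\lambda}\rangle,$$
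and therefore
$$\|g-f_{\mathrm Q,\lambda}\|\le\frac2\lambda\|G_{\mathrm Q}(g)\|,\qquad g\in H.\tag{9}$$

The operator $S$ is bounded and self-adjoint, and $\langle Sh,h\rangle\ge2\lambda\|h\|^2$ because $L''\ge0$. It is therefore invertible. Put $u:=-S^{-1}G_{\Delta_z}(f)$. Since $G_{\mathrm P}(f)=0$, we have $2\lambda f=-\mathbb E_{\mathrm P}[L'(Y,f(X))\Phi(X)]$, so $u$ is the right-hand side of (6).

Differentiating under the expectation once more, we get $\varepsilon^{-1}G_{\mathrm P}(f+\varepsilon u)\to Su$ in $H$ as $\varepsilon\downarrow0$. Continuity of $L'(y,\cdot)$ gives $G_{\Delta_z}(f+\varepsilon u)\to G_{\Delta_z}(f)=-Su$. Now (9), with $\mathrm Q=(1-\varepsilon)\mathrm P+\varepsilon\Delta_z$ and $g=f+\varepsilon u$, yields
$$\Big\|\frac{f_{\mathrm Q,\lambda}-f}\varepsilon-u\Big\|\le\frac2\lambda\Big\|\frac{1-\varepsilon}\varepsilon\,G_{\mathrm P}(f+\varepsilon u)+G_{\Delta_z}(f+\varepsilon u)\Big\|\to0.\qquad\square$$
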